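\documentclass[a4paper,oneside,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\dx}{\,dx}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\inner}[2]{\langle #1,#2\rangle}
\renewcommand{\div}{\operatorname{div}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{defn}{Definition}[section]
\newtheorem{assump}{Assumption}[section]
\numberwithin{equation}{section}

\begin{document}

\title{On a short existence proof for a non-local tumour growth model with degenerate mobility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Frigeri, Lam and Rocca (2017) on the existence of weak solutions to a non-local Cahn--Hilliard model for tumour growth with degenerate mobility, singular potential and chemotaxis. The proof consists of one Galerkin scheme, one differential inequality and one passage to the limit. The mobility, the potential and the proliferation function are not regularized, and no result for the non-degenerate system is needed. The scheme is posed in the variable dual to the convex part of the free energy plus a small multiple of the entropy, so that the approximate order parameter lies in $[-1,1]$ by construction.
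\end{abstract}

\section{Introduction}
In the diffuse interface model of Hawkins-Daarud, van der Zee and Oden \cite{HZO}, a tumour is described by an order parameter $\varphi$, equal to $1$ in the tumour and to $-1$ in healthy tissue, and by a nutrient concentration $\sigma$. The non-local version introduced by Frigeri, Lam and Rocca \cite{FLR} is the system
\begin{subequations}\label{model}
\begin{align}
\varphi_t &= \div(m(\varphi)\nabla\mu)+P(\varphi)(\sigma+\chi(1-\varphi)-\mu),\\
\mu &= A\Psi'(\varphi)+Ba\varphi-BJ\star\varphi-\chi\sigma,\\
\sigma_t &= \div(n(\varphi)\nabla(\sigma+\chi(1-\varphi)))-P(\varphi)(\sigma+\chi(1-\varphi)-\mu)
\end{align}
\end{subequations}
in $Q_T:=\Omega\times(0,T)$, with no-flux boundary conditions and initial data $(\varphi_0,\sigma_0)$. Here $A,B>0$ and $\chi\geq0$ are constants, $m$ and $n$ are mobilities, $\Psi$ is a potential, $P$ is a proliferation function, and
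\[
(J\star f)(x):=\int_\Omega J(x-y)f(y)\,dy,\qquad a:=J\star1.
\]
For an even kernel $J$, and with $w:=\sigma-\chi\varphi$, the free energy of \eqref{model} can be written as
\begin{align}\label{free}
\int_\Omega A\Psi(\varphi)+\frac{Ba-\chi^2}{2}\varphi^2+\frac12w^2\dx+\int_\Omega\chi\sigma-\frac B2\varphi\,(J\star\varphi)\dx.
\end{align}

The local model with constant mobilities and $\chi=0$ was analysed in \cite{FGR}. The central result for \eqref{model} is \cite[Thm.~2.3]{FLR}, which provides weak solutions with $\abs\varphi\leq1$ when $m$ vanishes at $\pm1$ and $\Psi$ is singular there. Its proof follows the strategy of Elliott and Garcke \cite{EG} and has two stages. First, the system with positive mobility and regular potential is solved by a Galerkin method and an approximation of the initial datum. Then $m$, $\Psi$, $P$ and the entropy function $M$, defined by $M''=1/m$, are replaced by regular functions on $\R$. An energy estimate and a separate entropy estimate allow the regularization to be removed, and the constraint $\abs\varphi\leq1$ is recovered in the limit. We know of no other proof of this theorem. It is the starting point of the regularity theory in \cite{FLS}, and regularization of the three nonlinearities is also the route taken for a related model in the recent work \cite{CFGP}.

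The purpose of this note is to prove the same theorem in a single stage. The other results of \cite{FLR}, on the non-degenerate system and on continuous dependence, are neither used nor reproved. The argument rests on two observations.

The first is that one functional does the work of both estimates. We add $\delta\int_\Omega M(\varphi)\dx$ to the first integral in \eqref{free}, where $\delta>0$ is small but fixed. Up to affine terms this gives $\int_\Omega h(x,\varphi)+\frac12w^2\dx$ with $h(x,\cdot)$ convex, and the dissipation of this functional controls $\abs{\nabla\varphi}^2+\abs{\nabla w}^2$ pointwise. The estimate needs only linear combinations of $u:=\pd_sh(x,\varphi)$ and $w$ as test functions, so it holds for a Galerkin scheme in these two unknowns.

The second is that $\pd_sh(x,\cdot)$ need not map $(-1,1)$ onto $\R$ for this to work. If it does not, we continue its inverse by the constants $\pm1$. The extension is $C^1$ because $m(\pm1)=0$, and the flux and the source term of the first equation vanish wherever $\abs\varphi=1$. Hence the nonlinearities are evaluated only on $[-1,1]$, and can be left as they are.

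The ingredients have the following origins. The use of $M$ for the Cahn--Hilliard equation is due to \cite{EG}. The two estimates that we merge, and the bound on $\sqrt P M'$ reproved in \eqref{PM}, are from \cite{FLR}. Enforcing pointwise bounds through an entropy variable is the idea of Burger et al.\ \cite{BDPS} and of J\"ungel's boundedness-by-entropy method \cite{Jungel}. The general existence theorem of \cite{Jungel} does not cover \eqref{model}, as it concerns local, $x$-independent systems with bounded unknowns and a surjective entropy gradient. Galerkin methods in dual variables appear in \cite{AL,BPS,Egger}, and a small linear term is added to the change of variables, much as in \eqref{ansatz} below, in \cite{BHJ}. Our contribution is to combine these devices through the two observations above.

Section~\ref{sec:main} contains the hypotheses and the theorem, and Section~\ref{sec:proof} contains the proof.

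\paragraph{Notation.}
Throughout, $\Omega\subset\R^d$, $d\geq1$, is a bounded Lipschitz domain and $T>0$ is arbitrary. We write $H:=L^2(\Omega)$, with inner product $(\cdot,\cdot)$, and $V:=H^1(\Omega)$, with dual $V'$ and pairing $\inner\cdot\cdot_V$. The letter $C$ stands for positive constants that depend only on $T$ and the data.

\paragraph{Useful preliminaries.}
Besides the theorems of Peano and Rademacher and Gronwall's lemma, we use three standard facts.
\begin{itemize}
\item The Hilbert space $X:=L^2(0,T;V)\cap H^1(0,T;V')$ embeds continuously into $C^0([0,T];H)$ and compactly into $L^2(Q_T)$, see \cite[Ch.~7]{Roubicek}.
\item If $J\in W^{1,1}_{loc}(\R^d)$, then $\nabla(J\star f)=\nabla J\star f$, and Young's inequality for convolutions gives
\begin{align}\label{conv}
\norm{J\star f}_{L^p(\Omega)}+\norm{\nabla J\star f}_{L^p(\Omega)}\leq C\norm f_{L^p(\Omega)},\qquad p\in\{2,\infty\}.
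\end{align}
In particular $a\in W^{1,\infty}(\Omega)$, and $a$ is locally Lipschitz in $\Omega$.
\item The Neumann eigenfunctions $e_j\in V\cap C^\infty(\Omega)$ of $1-\Delta$, with eigenvalues $1=\lambda_1\leq\lambda_2\leq\dots\to\infty$, form an orthonormal basis of $H$ and an orthogonal basis of $V$. Let $\Pi_k$ be the orthogonal projection onto $W_k:=\operatorname{span}\{e_1,\dots,e_k\}$ and set $\eps_k:=1/\lambda_k$. Expanding $v\in V$ in this basis shows that
\begin{align}\label{proj}
\norm{\Pi_kv}_V\leq\norm v_V,\quad \sqrt{\eps_k}\,\norm{\Pi_kv}_V\leq\norm v_H,\quad \norm{v-\Pi_kv}_H\leq\sqrt{\eps_k}\,\norm v_V.
\end{align}
\end{itemize}

\section{General assumptions and main result}\label{sec:main}
The entropy function is defined on $(-1,1)$ by $M''=1/m$ and $M(0)=M'(0)=0$. Its values $M(\pm1)\in(0,\infty]$ are understood as limits.

\begin{assump}\label{ass}
\
\begin{enumerate}[label=$(\mathrm{A\arabic*})$, ref=$\mathrm{A\arabic*}$]
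\item\label{a:n} $n\in C^0([-1,1])$ and $n\geq n_1$ for a constant $n_1>0$.
\item\label{a:J} $J\in W^{1,1}_{loc}(\R^d)$.
\item\label{a:Psi} $\Psi\in C^2(-1,1)$ and, for a constant $c_0>\chi^2$,
\[
A\Psi''(s)+Ba(x)\geq c_0\quad\text{for all }s\in(-1,1)\text{ and a.e. }x\in\Omega.
\]
\item\label{a:m} $m\in C^0([-1,1])$ is positive in $(-1,1)$ with $m(\pm1)=0$, and $m\Psi''$ extends continuously to $[-1,1]$. For some $\eta\in(0,1]$, $m$ is non-decreasing in $[-1,-1+\eta]$ and non-increasing in $[1-\eta,1]$.
\item\label{a:P} $P\in C^0([-1,1])$ is non-negative, $P\Psi'$ extends continuously to $[-1,1]$, and $\sqrt{P(s)}\leq c_1m(s)$ for $1-\eta\leq\abs s\leq1$ and a constant $c_1>0$.
\item\label{a:ic} $\varphi_0,\sigma_0\in H$, $\abs{\varphi_0}\leq1$ a.e.\ in $\Omega$, and $M(\varphi_0)\in L^1(\Omega)$.
\end{enumerate}
\end{assump}

\begin{remark}
All of these conditions are among the hypotheses of \cite[Thm.~2.3]{FLR}. That theorem also assumes that $J$ is even, that $a\geq0$, and that $\Psi=\Psi_1+\Psi_2$ with $\Psi_2\in C^2([-1,1])$ and $\Psi_1''$ monotone near $\pm1$. We do not need these further conditions.
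\end{remark}

The notion of solution is that of \cite[Def.~2.2]{FLR}, in which $\mu$ has been eliminated. The products $m\Psi''$ and $P\Psi'$ always denote the continuous extensions.

\begin{defn}\label{def}
A weak solution to \eqref{model} on $[0,T]$ is a pair
\[
\varphi,\sigma\in L^\infty(0,T;H)\cap L^2(0,T;V)\cap H^1(0,T;V'),\qquad\abs\varphi\leq1\text{ a.e. in }Q_T,
\]
such that $\varphi(0)=\varphi_0$ and $\sigma(0)=\sigma_0$ in $H$ and, for a.e.\ $t\in(0,T)$ and all $\zeta\in V$,
\begin{subequations}\label{weak}
\begin{align}
\inner{\varphi_t}\zeta_V+(F,\nabla\zeta)&=(S,\zeta),\\
\inner{\sigma_t}\zeta_V+(n(\varphi)\nabla(\sigma-\chi\varphi),\nabla\zeta)&=-(S,\zeta),
\end{align}
\end{subequations}
where
\begin{align*}
F&=m(\varphi)(A\Psi''(\varphi)+Ba)\nabla\varphi+m(\varphi)(B\varphi\nabla a-B\nabla J\star\varphi-\chi\nabla\sigma),\\
S&=P(\varphi)\big((1+\chi)\sigma+\chi(1-\varphi)-A\Psi'(\varphi)-Ba\varphi+BJ\star\varphi\big).
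\end{align*}
\end{defn}

\begin{thm}[Existence]\label{thm}
If Assumption~\ref{ass} holds, then for every $T>0$ the system \eqref{model} has a weak solution on $[0,T]$ in the sense of Definition~\ref{def}.
\end{thm}

\section{Existence}\label{sec:proof}

\subsection{Properties of the nonlinearities}

\paragraph{The flux and the source term.}
Set
\[
\gamma:=c_0-\chi^2>0,\qquad g(x,s):=A\Psi''(s)+Ba(x)-\chi^2,\qquad D(x,s):=m(s)g(x,s).
\]
Since $a$ is continuous, \eqref{a:Psi} gives $g\geq\gamma$ everywhere in $\Omega\times(-1,1)$. By \eqref{a:m}, $D$ extends to a bounded, continuous, non-negative function on $\Omega\times[-1,1]$. Substituting $\sigma=w+\chi\varphi$ in Definition~\ref{def} gives
\begin{subequations}\label{FS}
\begin{align}
F=F(\varphi,w)&:=D(x,\varphi)\nabla\varphi+m(\varphi)(B\varphi\nabla a-B\nabla J\star\varphi-\chi\nabla w),\\
S=S(\varphi,w)&:=P(\varphi)\big((1+\chi)w+\chi+(\chi^2-Ba)\varphi+BJ\star\varphi\big)-A(P\Psi')(\varphi).
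\end{align}
\end{subequations}
For $1-\eta\leq\abs s<1$, the monotonicity of $m$ yields $\abs{M'(s)}\leq C+1/m(s)$. Hence \eqref{a:P} implies
\begin{align}\label{PM}
\sqrt P\,\abs{M'}\leq C\ \text{ in }(-1,1),\qquad P(\pm1)=0.
\end{align}
As $m\Psi''$ is bounded, we have $\abs{\Psi''}\leq CM''$, and so $\abs{\Psi'}\leq C(1+\abs{M'})$. Thus $\abs{P\Psi'}\leq C\sqrt P$ in $(-1,1)$, and by continuity in $[-1,1]$. With \eqref{conv}, it follows that for all $\varphi,w\in V$ with $\abs\varphi\leq1$,
\begin{align}\label{FSbound}
\abs{F(\varphi,w)}\leq C(1+\abs{\nabla\varphi}+\abs{\nabla w}),\qquad\abs{S(\varphi,w)}\leq C\sqrt{P(\varphi)}\,(1+\abs w).
\end{align}

\paragraph{The change of variables.}
Fix $\delta>0$ such that
\begin{align}\label{delta}
2\delta\chi^2\leq\gamma n_1.
\end{align}
With primes denoting derivatives in $s$, define $h(x,s)$ for $\abs s<1$ by
\[
h''=g+\frac\delta m=\frac{D+\delta}m,\qquad h(x,0)=h'(x,0)=0,
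\]
and let $h(x,\pm1)\in(0,\infty]$ be the limiting values. Explicitly,
\begin{align}\label{hprime}
h'(x,s)=A(\Psi'(s)-\Psi'(0))+(Ba(x)-\chi^2)s+\delta M'(s).
\end{align}
Integrating $0<h''\leq CM''$ gives
\begin{align}\label{hM}
\abs{h'}\leq C\abs{M'},\qquad0\leq h\leq CM.
\end{align}
The increasing function $h'(x,\cdot)$ maps $(-1,1)$ onto an interval $(r_-(x),r_+(x))$, whose endpoints may be finite or infinite. We define $\beta:\Omega\times\R\to[-1,1]$ and $\kappa:\Omega\times[-1,1]\to[0,\infty)$ by
\[
\beta(x,r):=\begin{cases}-1&\text{for }r\leq r_-(x),\\ (h'(x,\cdot))^{-1}(r)&\text{for }r_-(x)<r<r_+(x),\\ 1&\text{for }r\geq r_+(x),\end{cases}
\qquad\kappa(x,s):=\frac{m(s)}{D(x,s)+\delta}.
\]
The function $\kappa$ is bounded and continuous. It equals $1/h''$ for $\abs s<1$ and vanishes for $s=\pm1$. We claim that, for all $x\in\Omega$, $r\in\R$ and $s\in[-1,1]$, and with $\beta=\beta(x,r)$,
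\begin{subequations}
\begin{gather}
\pd_r\beta=\kappa(x,\beta),\qquad\pd_r\big(h(x,\beta)\big)=r\,\kappa(x,\beta),\label{b:der}\\
h(x,\beta)+r(s-\beta)\leq h(x,s),\label{b:convex}\\
\sqrt{P(\beta)}\,\abs r\leq C.\label{b:P}
\end{gather}
\end{subequations}
For $r_-<r<r_+$, \eqref{b:der} follows from $h'(x,\beta)=r$, while outside $[r_-,r_+]$ all its terms vanish. At a finite endpoint $r_\pm$ the value $h(x,\pm1)$ is finite, so $\beta$, $h(x,\beta)$ and both right-hand sides are continuous in $r$ there. The mean value theorem then extends \eqref{b:der} to that point. Inequality \eqref{b:convex} holds because $s\mapsto h(x,s)-rs$ decreases on $[-1,\beta]$ and increases on $[\beta,1]$. Finally, if $\abs\beta<1$ then $r=h'(x,\beta)$, and \eqref{b:P} follows from \eqref{PM} and \eqref{hM}. If $\abs\beta=1$ then $P(\beta)=0$.

\paragraph{The chain rule.}
Let $u\in V\cap C^1(\Omega)$ and $\varphi(x):=\beta(x,u(x))$. We claim that $\varphi\in V$ and
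\begin{align}\label{chain}
\nabla\varphi=\kappa(x,\varphi)(\nabla u-B\varphi\nabla a)\quad\text{a.e. in }\Omega.
\end{align}
By \eqref{hprime}, the functions $h'(x,\cdot)$ and $h'(y,\cdot)$ differ by at most $\theta:=B\abs{a(x)-a(y)}$, and therefore $\beta(x,r-\theta)\leq\beta(y,r)\leq\beta(x,r+\theta)$. Since $\pd_r\beta$ is bounded, we get
\[
\abs{\varphi(x)-\varphi(y)}\leq C\big(\abs{a(x)-a(y)}+\abs{u(x)-u(y)}\big).
\]
So $\varphi$ is locally Lipschitz, and $\varphi$ and $a$ are both differentiable at almost every point. If $\abs\varphi<1$ at such a point, then $u=h'(\cdot,\varphi)$ nearby, and differentiating this identity gives \eqref{chain}. If $\abs\varphi=1$, then $\varphi$ has an extremum there and both sides of \eqref{chain} vanish. The right-hand side of \eqref{chain} is square integrable, and so $\varphi\in V$.

\subsection{The Galerkin scheme}
For $k\in\N$ we seek $u_k(t),w_k(t)\in W_k$ such that the functions
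\begin{align}\label{ansatz}
\varphi_k:=\beta(\cdot,u_k),\qquad\rho_k:=\Pi_k\varphi_k+\eps_ku_k,\qquad\sigma_k:=w_k+\chi\rho_k
\end{align}
satisfy, for all $\zeta\in W_k$,
\begin{subequations}\label{gal}
\begin{align}
(\pd_t\rho_k,\zeta)+(F_k,\nabla\zeta)&=(S_k,\zeta),&\rho_k(0)&=\Pi_k\varphi_0,\label{gal:1}\\
(\pd_t\sigma_k,\zeta)+(n(\varphi_k)\nabla w_k,\nabla\zeta)&=-(S_k,\zeta),&\sigma_k(0)&=\Pi_k\sigma_0,\label{gal:2}
\end{align}
\end{subequations}
where $F_k:=F(\varphi_k,w_k)$ and $S_k:=S(\varphi_k,w_k)$. By the definition of $\beta$ we have $\abs{\varphi_k}\leq1$.

Consider the map $R_k:W_k\to W_k$, $R_k(u):=\Pi_k\beta(\cdot,u)+\eps_ku$. By \eqref{b:der} and dominated convergence it is of class $C^1$, with
\[
(R_k'(u)v,v)=\int_\Omega\big(\kappa(x,\beta(x,u))+\eps_k\big)v^2\dx\geq\eps_k\norm v_H^2\quad\forall u,v\in W_k.
\]
Hence $R_k$ is a local diffeomorphism and $\norm{R_k(u)-R_k(v)}_H\geq\eps_k\norm{u-v}_H$. It is therefore injective with open and closed range, which makes it a $C^1$ diffeomorphism of $W_k$.

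We may thus substitute $u_k=R_k^{-1}(\rho_k)$ and $w_k=\sigma_k-\chi\rho_k$, and \eqref{gal} becomes an initial value problem for an ordinary differential equation in $(\rho_k,\sigma_k)\in W_k\times W_k$. Its right-hand side is continuous by \eqref{FS}, \eqref{chain} and dominated convergence. Peano's theorem provides a $C^1$ solution on a maximal interval $[0,t_k)$.

\subsection{A priori estimates}
We work on $[0,t_k)\cap[0,T]$, and all constants are independent of $k$. Let
\[
E_k:=\int_\Omega h(x,\varphi_k)\dx+\frac{\eps_k}2\norm{u_k}_H^2+\frac12\norm{w_k}_H^2.
\]
By \eqref{b:der} and the boundedness of $\kappa$ we may differentiate under the integral. Using \eqref{ansatz} we find
\begin{align*}
\frac d{dt}E_k&=\big((\kappa(\cdot,\varphi_k)+\eps_k)\pd_tu_k,u_k\big)+(\pd_tw_k,w_k)\\
&=(\pd_t\rho_k,u_k)+(\pd_tw_k,w_k)=(\pd_t\rho_k,u_k-\chi w_k)+(\pd_t\sigma_k,w_k).
\end{align*}
The choices $\zeta=u_k-\chi w_k$ in \eqref{gal:1} and $\zeta=w_k$ in \eqref{gal:2} therefore give
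\begin{align}\label{identity}
\frac d{dt}E_k+\int_\Omega F_k\cdot\nabla(u_k-\chi w_k)+n(\varphi_k)\abs{\nabla w_k}^2\dx=(S_k,u_k-(1+\chi)w_k).
\end{align}

\paragraph{The dissipation.}
We show that, a.e.\ in $\Omega$,
\begin{align}\label{coercive}
F_k\cdot\nabla(u_k-\chi w_k)\geq\frac{\delta\gamma}2\abs{\nabla\varphi_k}^2-\frac{n_1}2\abs{\nabla w_k}^2-C.
\end{align}
Where $\abs{\varphi_k}=1$ we have $m(\varphi_k)=0$ and, by \eqref{chain}, $\nabla\varphi_k=0$. Hence $F_k=0$ and \eqref{coercive} holds. Where $\abs{\varphi_k}<1$ we set
\[
z:=B\varphi_k\nabla a-B\nabla J\star\varphi_k-\chi\nabla w_k,\qquad q:=g(x,\varphi_k)\nabla\varphi_k+z.
\]
Then $F_k=m(\varphi_k)q$, and \eqref{chain} with $1/\kappa=g+\delta/m$ reads
\[
\nabla(u_k-\chi w_k)=q+B\nabla J\star\varphi_k+\frac\delta{m(\varphi_k)}\nabla\varphi_k.
\]
Taking the product, and using $g\geq\gamma$ and Young's inequality, we obtain
\begin{align*}
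F_k\cdot\nabla(u_k-\chi w_k)&=m(\varphi_k)\,q\cdot(q+B\nabla J\star\varphi_k)+\delta g(x,\varphi_k)\abs{\nabla\varphi_k}^2+\delta z\cdot\nabla\varphi_k\\
&\geq-\frac{B^2}4m(\varphi_k)\abs{\nabla J\star\varphi_k}^2+\frac{\delta\gamma}2\abs{\nabla\varphi_k}^2-\frac\delta{2\gamma}\abs z^2.
\end{align*}
By \eqref{conv} and $\abs{\varphi_k}\leq1$, the first term in the last line is bounded, and $\abs z^2\leq2\chi^2\abs{\nabla w_k}^2+C$. Now \eqref{coercive} follows from \eqref{delta}.

\paragraph{The source term.}
By \eqref{FSbound} and \eqref{b:P},
\[
\abs{S_k}\abs{u_k-(1+\chi)w_k}\leq C(1+\abs{w_k})\sqrt{P(\varphi_k)}\,(\abs{u_k}+\abs{w_k})\leq C(1+w_k^2).
\]
Inserting this and \eqref{coercive} into \eqref{identity}, and recalling that $n\geq n_1$ and $h\geq0$, we arrive at
\begin{align}\label{diffineq}
\frac d{dt}E_k+\frac{\delta\gamma}2\norm{\nabla\varphi_k}_H^2+\frac{n_1}2\norm{\nabla w_k}_H^2\leq C(1+E_k).
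\end{align}

\paragraph{Uniform bounds.}
The initial condition in \eqref{gal:1} says that $\Pi_k(\varphi_0-\varphi_k(0))=\eps_ku_k(0)$. We take $r=u_k(0)$ and $s=\varphi_0$ in \eqref{b:convex} and integrate over $\Omega$. As $u_k(0)\in W_k$, this gives
\[
\int_\Omega h(x,\varphi_k(0))\dx+\eps_k\norm{u_k(0)}_H^2\leq\int_\Omega h(x,\varphi_0)\dx\leq C\int_\Omega M(\varphi_0)\dx,
\]
where the last step uses \eqref{hM}. Since also $w_k(0)=\Pi_k(\sigma_0-\chi\varphi_0)$, \eqref{a:ic} yields $E_k(0)\leq C$. Gronwall's lemma applied to \eqref{diffineq} now bounds $E_k$. For fixed $k$, the functions $u_k$ and $w_k$, and with them $\rho_k$ and $\sigma_k$, thus stay in a bounded subset of $W_k$. Hence $t_k>T$, and
\begin{align}\label{est}
\sqrt{\eps_k}\,\norm{u_k}_{L^\infty(0,T;H)}+\norm{\varphi_k}_{L^2(0,T;V)}+\norm{w_k}_{L^2(0,T;V)}\leq C.
\end{align}

By \eqref{FSbound} and \eqref{est}, the functions $F_k$, $S_k$ and $n(\varphi_k)\nabla w_k$ are bounded in $L^2(Q_T)$. Testing \eqref{gal} with $\Pi_k\zeta$ for $\zeta\in V$ then bounds $\pd_t\rho_k$ and $\pd_t\sigma_k$ in $L^2(0,T;V')$. Moreover, \eqref{proj} and \eqref{ansatz} give
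\[
\norm{\rho_k}_V\leq\norm{\varphi_k}_V+\sqrt{\eps_k}\,\norm{u_k}_H,\qquad\norm{\rho_k-\varphi_k}_H\leq\sqrt{\eps_k}\,\big(\norm{\varphi_k}_V+\sqrt{\eps_k}\,\norm{u_k}_H\big).
\]
Together with \eqref{est} and $\sigma_k=w_k+\chi\rho_k$, this proves
\begin{align}\label{estX}
\norm{\rho_k}_X+\norm{\sigma_k}_X\leq C,\qquad\norm{\rho_k-\varphi_k}_{L^2(Q_T)}\leq C\sqrt{\eps_k}.
\end{align}

\subsection{Passing to the limit}
Recall that $\eps_k\to0$. By \eqref{est}, \eqref{estX} and the compact embedding $X\subset L^2(Q_T)$, there are $\varphi,\sigma\in X$ such that, along a subsequence,
\begin{alignat*}{2}
\rho_k\to\varphi,\quad\sigma_k&\to\sigma&\quad&\text{weakly in }X\text{ and strongly in }L^2(Q_T),\\
\varphi_k&\to\varphi&&\text{weakly in }L^2(0,T;V),\text{ strongly in }L^2(Q_T)\text{ and a.e. in }Q_T,\\
w_k&\to w:=\sigma-\chi\varphi&&\text{weakly in }L^2(0,T;V).
\end{alignat*}
In particular $\abs\varphi\leq1$ a.e.\ in $Q_T$. The continuous embedding $X\subset C^0([0,T];H)$ shows that $\varphi,\sigma\in L^\infty(0,T;H)$. It also shows that $\varphi(0)$ and $\sigma(0)$ are the weak limits in $H$ of $\Pi_k\varphi_0$ and $\Pi_k\sigma_0$, which are $\varphi_0$ and $\sigma_0$.

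By \eqref{FS}, each of $F_k$, $S_k$ and $n(\varphi_k)\nabla w_k$ is a sum of products of two factors. The first factor is one of
\[
D(\cdot,\varphi_k),\quad m(\varphi_k),\quad n(\varphi_k),\quad P(\varphi_k),\quad(P\Psi')(\varphi_k),
\]
and so it is uniformly bounded and converges a.e. The second is a continuous affine function of $(\varphi_k,w_k)\in L^2(0,T;V)^2$ with values in $L^2(Q_T)$, by \eqref{conv}, and so it converges weakly. Such a product converges weakly in $L^2(Q_T)$ to the product of the limits. Consequently,
\[
F_k\to F(\varphi,w),\quad S_k\to S(\varphi,w),\quad n(\varphi_k)\nabla w_k\to n(\varphi)\nabla w\quad\text{weakly in }L^2(Q_T).
\]
For fixed $j$ and $\zeta=e_j$, every term of the two equations in \eqref{gal} therefore converges weakly in $L^2(0,T)$ to the corresponding term of \eqref{weak}. So \eqref{weak} holds for all $\zeta=e_j$ outside a single null set of times, and by density it holds there for all $\zeta\in V$. This proves Theorem~\ref{thm}.\qed

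\begin{remark}
The monotonicity of $m$ and the inequality $\sqrt P\leq c_1m$ were used only to derive \eqref{PM}, so they may be replaced by \eqref{PM}. For $m(s)=1-s^2$ this admits $P(s)=(1-s^2)^\alpha$ for every $\alpha>0$, whereas \eqref{a:P} requires $\alpha\geq2$. A different relaxation of \eqref{a:P}, which admits $\alpha=1$, was noted in \cite[\S2]{FLS}.
\end{remark}

\end{document}
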